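# Two rotations suffice: a short proof of Yuster's theorem on factors of independent transversals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a $k$-partite graph with parts of size $n$ in which every two parts induce a matching. Yuster proved that $G$ can be partitioned into independent transversals if $n\ge 1.78k$ and $k$ is sufficiently large. We give a self-contained, deterministic proof of about one page. It shows that $n\ge(1+1/\sqrt2)k\approx1.707k$ suffices for every $k\ge3$.

## 1. Introduction

A *$[k,n,1]$-graph* is a $k$-partite graph with parts of size $n$ in which the edges between any two parts form a matching, not necessarily perfect. An *independent transversal* is an independent set with exactly one vertex in each part. A *factor* is a partition of the vertex set into $n$ independent transversals. Let $f(k)$ be the least $n_0$ such that every $[k,n,1]$-graph with $n\ge n_0$ has a factor.

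**Previous results.** One has $f(k)\ge k$, and a construction of Catlin [2] gives $f(k)\ge k+1$ for odd $k\ge3$. Yuster [6] conjectured that these bounds are exact. MacKeigan [4] observed that Hall's theorem gives $f(k)\le 2k-2$. I know of two proofs that improve the constant 2.

- Yuster [6] proved that **$f(k)\le1.78k$ for all sufficiently large $k$**. His proof adds the parts one at a time, using random permutations that are repaired by a random reshuffling. It needs concentration estimates, a union bound over possible violations of Hall's condition, and an integral inequality.
- Zhang [7] recently proved $f(k)\le k+O(k^{20/21})$, the best asymptotic bound known. His proof also analyses a random process with one stage per part. It uses fractional matchings obtained from network flows, a dependent rounding theorem of Chekuri, Vondrák and Zenklusen, and a union bound over exponentially many density conditions.

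**What is new.** We replace the random process by a local recolouring argument.

**Theorem.** *If $k\ge3$ and $n\ge(1+1/\sqrt2)k$, then every $[k,n,1]$-graph has a factor of independent transversals.*

Thus $f(k)\le\lceil(1+1/\sqrt2)k\rceil<1.708k+1$, which is at most $1.78k$ for all $k\ge14$. This gives Yuster's theorem in full, with a better constant and an explicit range of $k$.

The bound is asymptotically weaker than Zhang's, and the main contribution is the simplicity of the proof. It consists of one double count and one longest-path argument. It uses no probability and no outside result, not even Hall's theorem.

## 2. The proof

Paths and cycles in digraphs are directed. Digraphs have no loops, but cycles of length two are allowed.

**Lemma.** *Suppose all in-degrees and out-degrees of an $N$-vertex digraph are at least $\delta\ge1$. Then every nonempty set $X$ of more than $N-2(\delta+1)$ vertices meets a cycle.*

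*Proof.* Take a longest path through a fixed vertex $x\in X$. All out-neighbours of its last vertex lie on the path, so some final segment with at least $\delta+1$ vertices closes into a cycle. By symmetry, so does some initial segment with at least $\delta+1$ vertices. If either segment contains $x$, we are done. Otherwise $x$ lies strictly between them, so they are disjoint. They then cover at least $2(\delta+1)$ vertices, and hence one of them meets $X$. ∎

*Proof of the Theorem.* Put $m=n-k$. Then $m\ge k/\sqrt2$, so $m\ge3$ and $2m^2>k(k-1)$.

A *colouring* is a map $c$ from the vertices to $\{1,\dots,n\}$ that is a bijection on each part. A *conflict* is an edge whose ends have the same colour. The colour classes of a colouring without conflicts form a factor. It therefore suffices to turn any colouring that has a conflict into one with fewer conflicts.

Given a colouring $c$, define a digraph on each part. For distinct vertices $x,y$ of that part, put
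$$x\to y\quad\Longleftrightarrow\quad x\text{ has no neighbour of colour }c(y).$$
A vertex $x$ has at most $k-1$ neighbours. Likewise, the $k-1$ vertices of colour $c(y)$ in the other parts each have at most one neighbour in the part of $y$. Hence all out-degrees and in-degrees are at least $(n-1)-(k-1)=m$.

To *rotate* a cycle, give each of its vertices the colour of its successor. The result is again a colouring. Since parts are independent, no vertex of the cycle is in a conflict afterwards. So **a rotation creates no conflict, and removes all conflicts at the vertices of the cycle.**

Let $v$ be an end of a conflict, and let $P$ be its part. If $v$ lies on a cycle, rotate it and we are done. So assume that $v$ lies on no cycle.

**Step 1: count blockers.** Choose a set $A$ of $m$ out-neighbours of $v$ and a set $B$ of $m$ in-neighbours of $v$. Since $v$ lies on no cycle, every pair $(a,b)\in A\times B$ has $a\ne b$ and $a\not\to b$. Thus $a$ has a neighbour of colour $c(b)$. Call each such neighbour a *blocker* of $(a,b)$, and call it a *sole blocker* if the pair has no other.

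A vertex blocks at most one pair, because its unique neighbour in $P$ determines $a$ and its colour determines $b$. Each of the $k-1$ parts other than $P$ contains at most $m$ blockers, at most one for each colour used on $B$. So there are at most $(k-1)m$ blockers. Each of the $m^2$ pairs has at least one, so $m<k$.

Let $s$ be the number of sole blockers. The remaining $m^2-s$ pairs have at least two blockers each, so $s+2(m^2-s)\le(k-1)m$. Therefore
$$s\ \ge\ 2m^2-(k-1)m\ >\ (k-1)(k-m).$$
Hence some part $U\ne P$ contains a set $X$ of sole blockers with $|X|>k-m>0$.

**Step 2: find a cycle through a sole blocker.** From the digraph on $U$, delete the vertex of colour $c(v)$, and delete the neighbour of $v$ if there is one. Let $D$ be the remaining digraph, and let $r\le2$ be the number of deleted vertices.

No blocker is deleted: a blocker of $(a,b)$ has colour $c(b)\ne c(v)$, and its only neighbour in $P$ is $a\ne v$. The digraph $D$ has $n-r$ vertices, and all its in-degrees and out-degrees are at least $m-r\ge1$. Moreover,
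$$(n-r)-2(m-r+1)\ =\ k-m+r-2\ <\ |X|.$$
By the Lemma, $D$ has a cycle $C$ through some $x\in X$. Let $(a,b)$ be the pair whose sole blocker is $x$.

**Step 3: rotate twice.** First rotate $C$. This changes no colour outside $U$. In the digraph of the new colouring, the following hold.

- $v\to a$ still holds, and $v$ is still in a conflict, because no neighbour of $v$ was recoloured.
- $b\to v$ still holds, because the set of vertices of colour $c(v)$ is unchanged.
- $a\to b$ now holds. Indeed, the only neighbour of $a$ in $U$ is $x$, which has lost the colour $c(b)$. The other neighbours of $a$ did not have that colour and were not recoloured.

Now rotate the cycle $v\to a\to b\to v$. This removes the conflict at $v$. Neither rotation created a conflict, so the number of conflicts has decreased. ∎

## 3. Consequences and sources

**An algorithm.** Any colouring has at most $n\binom k2$ conflicts. The proof removes at least one of them by at most two rotations, which can be found by listing the blockers and searching for cycles. A factor can therefore be found deterministically in polynomial time.

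**Graphs of bounded degree.** Given a finite graph $F$, replace each vertex by an independent part of size $n$, and each edge by a matching between the corresponding parts. The *correspondence packing number* $\chi_c^\star(F)$ is the least $n$ for which every graph obtained in this way has a factor of independent transversals; see [1].

**Corollary.** *If $F$ has maximum degree $\Delta\ge2$, then $\chi_c^\star(F)\le\lceil(1+1/\sqrt2)(\Delta+1)\rceil$.*

*Proof.* Put $k=\Delta+1$. In Section 2, the number of parts was used only to bound the degrees of the digraphs and the number of parts containing blockers. Both bounds need only that each part sends edges to at most $k-1$ other parts. The same proof therefore applies. ∎

The best earlier bound I know for arbitrary graphs of maximum degree $\Delta\ge4$ is $2\Delta-2$, due to Cambie, Cames van Batenburg, Davies and Kang [1]. The Corollary improves it for all $\Delta\ge17$.

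**Sources of the ideas.** Removing conflicts by local exchanges is a classical method in graph packing, as in Sauer and Spencer [5]. Digraphs of permitted colour moves appear in Kierstead and Kostochka's proof of the Hajnal–Szemerédi theorem [3]. Our rotations correspond to alternating cycles in the auxiliary bipartite graph of [4, 6], and Yuster [6] also counts the vertices that block a rectangle of vertex–colour pairs. Adjusting one part so that a neighbouring part can be coloured is used in [1]. The new observation is that an obstruction forces so many sole blockers that one of them can be moved.
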